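# Determination of the Signed 3D Magnetic Field Vector with a Single NV Center

Claude

*Autonomous unpublished manuscript*

## Abstract

The resonance frequencies of a nitrogen-vacancy (NV) center reveal neither the azimuth nor the sign of a static magnetic field. We show that one center and one fixed, linearly polarized antenna determine the complete vector, without a bias field or an ancillary spin. The missing information lies in the phase acquired around the closed loop of the three spin transitions. We derive a closed-form reconstruction, valid for all fields outside an explicit set of measure zero, that does not need the absolute drive amplitude. We also prove that resonant protocols which leave the loop open retain a fourfold ambiguity. For completely unknown strain, we determine the number of antennas required: one is insufficient, two suffice almost everywhere, and three give the field by an exact sum rule. All results are analytical.

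**Keywords:** NV center, vector magnetometry, optically detected magnetic resonance (ODMR), loop phase, strain

## Introduction

A single NV center samples a magnetic field at one atomic site, but its two ODMR lines give only the magnitude of the field and its tilt from the NV axis [1]. Weggler et al. [2] obtained the direction to better than 0.4° by combining three differently oriented centers. Their method needs the same field at three centers and returns the same result for $\mathbf B$ and $-\mathbf B$. They also named strain as a possible source of the dominant error. Single-center alternatives use a nearby nuclear spin or reference fields [3,4], or the Rabi frequency in a microwave field of known amplitude [5].

Here we use the third transition of the spin triplet, which a tilted field makes magnetically allowed. The three transitions form a loop with a measurable phase, and this phase distinguishes fields that have identical spectra and Rabi frequencies. We first reconstruct the signed vector from one center, then establish the limits of one antenna, and finally eliminate arbitrary strain.

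## Methods and Results

We consider a center with axis $\mathbf n$ next to a fixed antenna. With $\hbar=1$ and $\mathbf b=\gamma\mathbf B$, $\gamma>0$, the electron spin evolves under $H+s(t)V$, where

$$H=D(\mathbf n\cdot\mathbf S)^2+\mathbf b\cdot\mathbf S,\qquad V=\mathbf u\cdot\mathbf S. \tag{1}$$

The zero-field splitting $D>0$ is known. So is the unit vector $\mathbf u$, the direction of the antenna field for positive current. We assume that $\mathbf u$ is neither parallel nor perpendicular to the axis, and choose a right-handed frame with

$$\mathbf n=(0,0,1),\qquad \mathbf u=(\sin\beta,0,\cos\beta),\qquad \mathbf t=(-\cos\beta,0,\sin\beta),$$

where $0<\beta<90^\circ$. The field $\mathbf b=(b_1,b_2,b_3)$ has polar angle $\theta$, azimuth $\phi$ and transverse magnitude $p=(b_1^2+b_2^2)^{1/2}$.

Let $E_0<E_1<E_2$ be the levels of $H$, with $\omega_{jk}=|E_k-E_j|$ and $V_{jk}=\langle j|V|k\rangle$. We take the three frequencies to be nonzero and distinct, which excludes only a null set. Resonant pulses are treated in the rotating wave approximation. The frequency response of the line is assumed known up to a common amplitude and a delay. The Rabi frequencies are then $\Omega_{jk}=g|V_{jk}|$, with $g>0$ unknown. Rabi oscillations on all three transitions have already been driven with a single wire [6].

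Our additional observable is the loop phase

$$\Phi=\arg\tau,\qquad \tau=V_{01}V_{12}V_{20},$$

which does not depend on the phases chosen for the eigenstates. To measure it, we prepare level 0 and apply a $\pi/2$ pulse on 0–1, a $\pi$ pulse on 1–2 and a $\pi/2$ pulse on 0–2. This sequence is borrowed from enantiomer-specific state transfer in molecules [7,8].

For tones $g\cos(\omega_{jk}t+\alpha_{jk})$ with $j<k$, put $\zeta_{jk}=\alpha_{jk}+\arg V_{jk}$. The first two pulses produce $(|0\rangle-e^{-i(\zeta_{01}+\zeta_{12})}|2\rangle)/\sqrt2$. After the third, the amplitude of $|0\rangle$ is $(1+ie^{-i(\zeta_{01}+\zeta_{12}-\zeta_{02})})/2$. Its population is therefore

$$P_0=\tfrac12\left[1+\sin(\Phi+\alpha)\right],\qquad \alpha=\alpha_{01}+\alpha_{12}-\alpha_{02}. \tag{2}$$

Scanning $\alpha$ gives $\Phi$. A cable delay drops out because $\omega_{01}+\omega_{12}=\omega_{02}$.

Phase offsets caused by detunings and light shifts can be removed by also running the sequence backwards. In the rotating frame, the states can be rephased so that $\Theta=\Phi+\alpha$ is the only phase in the Hamiltonian. Transposing the propagator then reverses both the pulse order and the sign of $\Theta$. Hence $P_0^{\rm rev}(\Theta)=P_0(-\Theta)$, and the two fringes are mirror images about $\alpha=-\Phi$.

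We now relate the data to the field. The two ODMR frequencies give the levels through $E_0=(2D-\omega_{01}-\omega_{02})/3$. With $\epsilon_l=E_l-D$, the known spectral inversion [1] reads

$$p^2=-E_0E_1E_2/D,\qquad b_3^2=\epsilon_0\epsilon_1\epsilon_2/D. \tag{3}$$

Suppose $pb_3\ne0$, and let $(j,k,l)$ run over the cyclic permutations of $(0,1,2)$. The spectrum also fixes

$$W=\omega_{01}\omega_{12}\omega_{02},\qquad d_l=E_k-E_j,\qquad a_l=\frac{D}{\epsilon_l}-1,\qquad w_l=\frac{\epsilon_lE_ld_l}{W}>0 .$$

The remaining dependence on the field enters through

$$f_l=p^2\cos\beta+a_l\,b_1b_3\sin\beta+i\,d_l\,b_2\sin\beta .$$

Two exact identities, derived in the Supporting Information, make the inversion possible. First, the weighted squares of the Rabi frequencies lie on a parabola,

$$\frac{d_l^2\,\Omega_{jk}^2}{w_l}=\frac{g^2|f_l|^2}{p^2}=c_0+c_1a_l+c_2a_l^2, \tag{4}$$

with coefficients

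$$\begin{aligned}
c_0&=g^2\left(p^2\cos^2\beta+2b_2^2\sin^2\beta\right),\\
c_1&=g^2\left(2b_1b_3\sin\beta\cos\beta+b_2^2\sin^2\beta\right),\\
c_2&=g^2b_3^2\sin^2\beta .
\end{aligned}$$

Second, the loop product satisfies

$$\tau=\frac{D\,b_3}{p^2W^2}\,f_0f_1f_2,\qquad \operatorname{Im}\tau=\frac{D\sin^2\beta}{W}\;b_2\,(\mathbf b\cdot\mathbf t). \tag{5}$$

**Theorem 1 (one center, one antenna).** *If $p$, $b_3$, $\mathbf b\cdot\mathbf t$ and $\operatorname{Re}\tau$ are nonzero, then the two ODMR frequencies, the three Rabi frequencies and $\Phi$ determine $\mathbf b$ and $g$ uniquely and in closed form. The excluded fields form a set of measure zero. At every other field, the reconstruction is a smooth function of the data nearby.*

*Proof.* Equation (3) gives $p$ and $|b_3|$. The $a_l$ are distinct, so the three equations (4) determine $c_0,c_1,c_2$. From these,

$$g^2=\frac{c_2}{b_3^2\sin^2\beta},\qquad b_2^2=\frac12\left(\frac{b_3^2c_0}{c_2}-p^2\cot^2\beta\right),\qquad b_1b_3=\frac{\tan\beta}{2}\left(\frac{b_3^2c_1}{c_2}-b_2^2\right). \tag{6}$$

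Thus $\tau=\Omega_{01}\Omega_{12}\Omega_{02}\,e^{i\Phi}/g^3$ is known. The number $\operatorname{Re}(f_0f_1f_2)$ is known as well, because it contains only spectral quantities, $b_1b_3$ and $b_2^2$. Equation (5) now gives

$$\operatorname{sgn}b_3=\operatorname{sgn}\left[\cos\Phi\;\operatorname{Re}(f_0f_1f_2)\right]. \tag{7}$$

This fixes $b_3$ and, through eq. (6), $b_1$. Finally,

$$b_2=\frac{W\operatorname{Im}\tau}{D\sin^2\beta\,(b_3\sin\beta-b_1\cos\beta)}. \tag{8}$$

No denominator vanishes, and square roots are taken only of positive quantities. The sign in eq. (7) is locally constant. This proves smoothness.

It remains to show that $\operatorname{Re}\tau=0$ defines a null set. Let $|\mathbf b|\to0$ along a fixed direction with $p,b_3>0$. To leading order, $\epsilon_0=-D$, $\epsilon_{1,2}=\mp b_3$ and $W=2b_3D^2$. Consequently,

$$f_0\simeq p\left(p\cos\beta-2b_3\sin\beta\,e^{-i\phi}\right),\qquad f_{1,2}\simeq\mp Dp\sin\beta\,e^{i\phi},$$

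and

$$\tau=\frac{p\sin^3\beta}{2D}\,e^{i\phi}\left(1-\kappa e^{i\phi}\right)+O\!\left(\frac{|\mathbf b|^2}{D^2}\right),\qquad \kappa=\frac{\tan\theta}{2\tan\beta}. \tag{9}$$

So $\operatorname{Re}\tau$ is not identically zero on the connected region $p,b_3>0$. It is real analytic there, and its zeros therefore have measure zero. The region $b_3<0$ follows from $\tau(-\mathbf b)=-\tau(\mathbf b)^*$, which is evident in eq. (5). ∎

At these fields the data also depend smoothly on the Hamiltonian. Sufficiently small measurement errors or unmodeled strain therefore cause a proportionally small error in $\mathbf b$ and no sign error. The constant of proportionality may diverge near the excluded set.

Equation (9) shows that at small field and small tilt the loop phase approaches the azimuth itself. For any $\theta<\beta$, its low-field slope obeys $d\Phi/d\phi\ge(1-2\kappa)/(1-\kappa)>0$. In contrast, eq. (4) gives $\tfrac12\sin^2\beta+O(|\mathbf b|/D)$ for both $|V_{01}|^2$ and $|V_{02}|^2$. The azimuthal signal in the ordinary Rabi frequencies thus vanishes at low field, while that in $\Phi$ does not. The cost is a longer 1–2 pulse, since $|V_{12}|=O(|\mathbf b|/D)$.

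An example close to the second center of ref. [2] can be evaluated by hand. In units of $D/25$, take $p^2=25.76$, $b_3=\sqrt{6.24}$ and $\phi=135^\circ$, with $\cos\beta=1/\sqrt3$. This corresponds to 232 G at $\theta=63.8^\circ$. The levels are exactly $(-1,23,28)$, and

$$\sqrt3\,(f_0,f_1,f_2)/p=(9.975+5i,\;\;38.798-29i,\;\;-13.243+24i).$$

The matrix elements $|V_{01}|,|V_{12}|,|V_{02}|$ are 0.502, 0.249 and 0.597, so all three transitions are strong. The loop phase is $108.7^\circ$. The three other fields with the same spectrum and Rabi frequencies give $71.3^\circ$, $-71.3^\circ$ and $-108.7^\circ$. A phase accuracy of 18° therefore suffices to select the right vector. The slope is $d\Phi/d\phi=1.31$, so 0.4° in azimuth corresponds to about 0.5° in phase.

We next ask what one antenna cannot do. Strain, electric fields and temperature are included by writing

$$H=\mathbf S\cdot\mathsf D\cdot\mathbf S+\mathbf b\cdot\mathbf S, \tag{10}$$

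with $\mathsf D$ an arbitrary real, symmetric, traceless tensor. We use the Cartesian representation $(\mathbf a\cdot\mathbf S)\psi=i\,\mathbf a\times\psi$ on $\mathbb C^3$. There $\mathbf S\cdot\mathsf D\cdot\mathbf S=-\mathsf D$ is real and $\mathbf b\cdot\mathbf S$ is imaginary. Every traceless Hermitian matrix thus corresponds to exactly one pair $(\mathsf D,\mathbf b)$.

We call two Hamiltonians indistinguishable under a class of drives if all transition probabilities between their energy levels agree. Write $\bar{\mathbf b}=(b_1,-b_2,b_3)$ for the mirror image of the field.

**Theorem 2 (limits of one antenna).**

*(a) In model (1), the fields $\pm\mathbf b$ and $\pm\bar{\mathbf b}$ are indistinguishable under resonant sequences that drive at most two of the three transitions. For $\pm\mathbf b$ this also holds in model (10).*

*(b) In model (1), if $\mathbf b\cdot\mathbf t=0$, then $\mathbf b$ and $\bar{\mathbf b}$ are indistinguishable under every waveform $s(t)$.*

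*(c) In model (10), for every angle $\chi$ there is a tensor $\mathsf D_\chi$ such that $(\mathsf D,\mathbf b)$ and $(\mathsf D_\chi,\mathbf b_\chi)$ are indistinguishable under every waveform, where*

$$\mathbf b_\chi=(\mathbf b\cdot\mathbf u)\mathbf u+\cos\chi\,\left[\mathbf b-(\mathbf b\cdot\mathbf u)\mathbf u\right]+\sin\chi\;\mathbf u\times\mathsf D\mathbf u. \tag{11}$$

*Proof.* (a) Complex conjugation maps $H(\mathbf b)$ to $H(-\mathbf b)$ and $V$ to $-V$. In model (1), a rotation by $\pi$ about the second axis $\mathbf e_2$ maps $H(\mathbf b)$ to $H(-\bar{\mathbf b})$ and $V$ to $-V$. The spectra therefore agree, and in suitable eigenbases

$$V_{jk}(-\mathbf b)=-V_{jk}^*,\qquad V_{jk}(-\bar{\mathbf b})=-V_{jk},\qquad V_{jk}(\bar{\mathbf b})=V_{jk}^*. \tag{12}$$

The phases of any two transitions can be absorbed into the eigenstates. The rotating-frame Hamiltonians then coincide.

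(c) We use the principle that unitarily equivalent controlled systems cannot be told apart [9]. Since $V\mathbf u=0$, the unitary $G=1+(e^{i\chi}-1)\mathbf u\mathbf u^T$ commutes with $V$. Hence $H$ and $GHG^\dagger$ are indistinguishable.

Conjugation by $G$ changes only the elements that connect $\mathbf u$ to its orthogonal plane. It multiplies the part of $H\mathbf u$ orthogonal to $\mathbf u$, namely $-(\mathsf D\mathbf u)_\perp+i\,\mathbf b\times\mathbf u$, by $e^{-i\chi}$. The imaginary part gives

$$\mathbf b_\chi\times\mathbf u=\cos\chi\;\mathbf b\times\mathbf u+\sin\chi\,(\mathsf D\mathbf u)_\perp .$$

The component $\mathbf b\cdot\mathbf u$ is unchanged, which proves eq. (11).

(b) In the orthonormal basis $(\mathbf t,\mathbf e_2,\mathbf u)$, the elements affected by $G$ are

$$\mathbf e_2^TH\mathbf u=i\,\mathbf b\cdot\mathbf t=0,\qquad \mathbf t^TH\mathbf u=-D\sin\beta\cos\beta-ib_2,$$

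together with their conjugates. No other element contains $b_2$. Reversing $b_2$ therefore changes only the phase of $\mathbf t^TH\mathbf u$, and a suitable $G$ does the same. ∎

The plane in (b) is the only part of the excluded set of Theorem 1 that survives general waveforms. A weak, slow, calibrated current shifts the levels in proportion to $V_{kk}$, and $\sum_kV_{kk}=0$. The line shifts therefore give

$$\operatorname{tr}(HV)=2\,\mathbf b\cdot\mathbf u,\qquad \operatorname{tr}(H^2V)=2D\,(\mathbf b\cdot\mathbf u+b_3\cos\beta),$$

and hence $b_1$ and $b_3$. Equation (8) extends by continuity to $pb_3=0$ and gives $b_2$ whenever $\mathbf b\cdot\mathbf t\neq0$.

By (c), exact removal of unknown strain requires a second antenna. Consider antennas with known, linearly independent directions $\mathbf u_a$ and calibrated amplitudes and phases, and put $\mathbf S_{jk}=\langle j|\mathbf S|k\rangle$. Rabi frequencies give $|\mathbf u_a\cdot\mathbf S_{jk}|$. Two $\pi/2$ pulses from different antennas give their relative phase on a transition, and eq. (2) gives the phase around the loop. If a transition is dark for all antennas, no loop phase is needed. The resonant data thus consist of the frequencies and all $\mathbf u_a\cdot\mathbf S_{jk}$ with $j\ne k$, up to rephasing of the eigenstates.

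**Theorem 3 (arbitrary unknown strain).** *Let $\mathsf D$ in eq. (10) be unknown.*

*(a) With three antennas, the field is*

$$\mathbf b=\sum_{j<k}\omega_{jk}\;\operatorname{Re}\mathbf S_{jk}\times\operatorname{Im}\mathbf S_{jk}. \tag{13}$$

*Errors of norm at most $\delta$ in each $\mathbf S_{jk}$ and at most $\delta_\omega$ in each frequency change the result by at most $\omega_{02}(2\delta+\delta^2)+\tfrac32(1+\delta)^2\delta_\omega$.*

*(b) With any two nonparallel antennas, $\mathbf b$ and $\mathsf D$ follow from a linear system built from the resonant data. This system is nonsingular for almost every $(\mathsf D,\mathbf b)$, and also for almost every $\mathbf b$ when the center is unstrained.*

*Proof.* Take the levels to sum to zero. The Cartesian representation gives

$$b_\mu=\tfrac12\operatorname{tr}(HS_\mu),\qquad \mathsf D_{\mu\nu}=\tfrac12\operatorname{tr}\left(H\{S_\mu,S_\nu\}\right). \tag{14}$$

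(a) Put $\mathbf A_{jk}=\operatorname{Re}\mathbf S_{jk}\times\operatorname{Im}\mathbf S_{jk}=\tfrac i2\,\mathbf S_{jk}\times\mathbf S_{jk}^*$. This vector is invariant under rephasing and antisymmetric in $j,k$. The diagonal elements of $\mathbf S\times\mathbf S=i\mathbf S$ give $\mathbf S_{jj}=-2\sum_k\mathbf A_{jk}$. Inserting this in $\mathbf b=\tfrac12\sum_jE_j\mathbf S_{jj}$ yields eq. (13).

For normalized eigenvectors $\psi_j$ we have $\mathbf S_{jk}=-i\psi_j^*\times\psi_k$, so $|\mathbf S_{jk}|\le1$. Each perturbed $\mathbf A_{jk}$ thus has norm at most $(1+\delta)^2/2$ and differs from the true one by at most $\delta+\delta^2/2$. The bound follows from $\sum_{j<k}\omega_{jk}=2\omega_{02}$.

(b) Let $\mathbf x,\mathbf y$ be an orthonormal basis of the plane of the two antenna fields. In the eigenbasis of $H$, write

$$X=\mathbf x\cdot\mathbf S=X^\circ+\xi,\qquad Y=\mathbf y\cdot\mathbf S=Y^\circ+\eta .$$

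The off-diagonal parts $X^\circ,Y^\circ$ are measured, and the real diagonal parts $\xi,\eta$ are unknown. Diagonal matrices commute, so

$$C=[X,Y]=[X^\circ,Y^\circ]+[\xi,Y^\circ]+[X^\circ,\eta].$$

The spin algebra gives $X=[C,Y]$ and $Y=[X,C]$. A commutator with a diagonal matrix has zero diagonal. Hence

$$\xi=\operatorname{diag}[C,Y^\circ],\qquad \eta=\operatorname{diag}[X^\circ,C]. \tag{15}$$

These are six real linear equations for six unknowns. When they are nonsingular, they determine all three spin matrices $X$, $Y$ and $-iC$. Equation (14) then gives $\mathbf b$ and $\mathsf D$. The Supporting Information proves that the determinant vanishes only on a null set in both stated cases. ∎

## Discussion

Compared with ref. [2], the number of centers falls from three to one and the sign of the field is recovered. With a second antenna, strain of any size and symmetry is eliminated exactly, and Theorem 2(c) shows that two is the minimum.

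The closest earlier proposal is that of Isogawa, Matsuzaki and Ishi-Hayase [5], who introduced a linearly polarized drive as the azimuthal reference for one NV orientation. They assume a known drive amplitude and estimate the azimuth from Rabi frequencies while sweeping the drive direction. By Theorem 2(a), such data leave four candidate fields for a fixed direction, and no sweep separates $\mathbf B$ from $-\mathbf B$. Theorem 1 removes both ambiguities with one fixed direction and an unknown overall amplitude.

Lönard et al. [10] gave analytical formulas for four NV orientations. These take the strain parameters from a zero-field calibration and retain the inversion ambiguity unless a bias field is applied. The recent bias-free protocols of refs. [11,12] also use several orientations. Circularly polarized microwaves distinguish the two ODMR transitions [13], and hence the sign of the axial component, but require two phased drive components. In atomic magnetometry, Rabi frequencies referenced to polarization ellipses give the field direction [14,15]. Kölbl et al. [16] used transition strengths to characterize the strain at single centers near zero field.

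Loop phases themselves are well known [17], and Barfuss et al. [18] controlled one in an NV center by closing the loop mechanically. Equation (13) is a spin-1 analogue of the moment relations of magnetic circular dichroism [19]. To our knowledge, the use of the intrinsic loop phase to reconstruct a static field, the inversion (6)–(8), and the minimal antenna number under unknown strain are new.

The improvement concerns what can be determined and with which resources. We report no experiment or simulation and do not claim a measured accuracy better than 0.4°. The accuracy will depend on the calibration of the antenna direction and the line response. In eq. (13), errors in the matrix elements are multiplied by a frequency of order $D$. The strain-free reconstruction is therefore most useful for large strain, as in nanodiamonds or anvil cells. Strong transverse fields also reduce the optical contrast.

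Our theorems concern the electron triplet with an isotropic $g$ factor. An experiment that resolves the nitrogen hyperfine lines must correct eqs. (3)–(8) for hyperfine shifts and nuclear overlap factors. The sign rules (12) remain exact for nondegenerate hyperfine levels, since they use only time reversal and axial symmetry.

Because only one NV orientation is needed, the method applies to single-center scanning probes and aligned ensembles. It can also supplement existing multi-axis measurements. Once the field is known up to sign, one loop fringe fixes that sign whenever $\operatorname{Re}\tau\ne0$.

## Supporting Information

### Eigenstates and Matrix Elements

Rotate the frame about $\mathbf n$ so that $\mathbf b=(p,0,q)$ with $q=b_3$. Then $p\,\mathbf u=(b_1\sin\beta,\,-b_2\sin\beta,\,p\cos\beta)$. With $\epsilon=E-D$, the eigenvalue equation reads

$$\epsilon\psi_x=-iq\psi_y,\qquad \epsilon\psi_y=i(q\psi_x-p\psi_z),\qquad E\psi_z=ip\psi_y .$$

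Its characteristic polynomial is

$$P(\epsilon)=\epsilon^3+D\epsilon^2-(p^2+q^2)\epsilon-Dq^2=\epsilon E\left(\epsilon-\frac{q^2}{\epsilon}-\frac{p^2}{E}\right). \tag{S1}$$

For $pq\neq0$ we have $P(-D)=Dp^2>0>P(0)$, so $E_0<0<E_1<D<E_2$. Vieta's formulas give

$$\sum_l\epsilon_l=-D,\qquad \prod_l\epsilon_l=Dq^2,\qquad \prod_lE_l=-Dp^2,$$

which proves eq. (3). Moreover, $P'(\epsilon_l)=W/d_l$ and $d_0d_1d_2=-W$, so $w_0w_1w_2=(Dpq/W)^2$.

The eigenvectors are

$$\psi_l=\sqrt{w_l}\,\left(q/\epsilon_l,\;i,\;-p/E_l\right).$$

To check the normalization, note that $1+q^2/\epsilon^2+p^2/E^2$ is the derivative of the bracket in eq. (S1). At a root it equals $P'(\epsilon_l)/(\epsilon_lE_l)=1/w_l$.

From $\mathbf S_{jk}=-i\psi_j^*\times\psi_k$ we obtain

$$\mathbf S_{jk}=\sqrt{w_jw_k}\left(\frac{p(E_j+E_k)}{E_jE_k},\;-\frac{i\,pqD\,d_l}{\epsilon_j\epsilon_kE_jE_k},\;\frac{q(\epsilon_j+\epsilon_k)}{\epsilon_j\epsilon_k}\right).$$

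We insert $E_j+E_k=D-\epsilon_l$, $\epsilon_j+\epsilon_k=-E_l$ and the products above. This gives

$$\mathbf S_{jk}=-\frac{\sqrt{w_jw_k}\,\epsilon_lE_l}{Dpq}\,(qa_l,\,-id_l,\,p)=-\operatorname{sgn}(q)\,\frac{\sqrt{w_l}}{d_l}\,(qa_l,\,-id_l,\,p),$$

and therefore

$$V_{jk}=-\operatorname{sgn}(q)\,\frac{\sqrt{w_l}}{p\,d_l}\,f_l . \tag{S2}$$

### Rabi Frequencies

The first equality in eq. (4) is the squared modulus of eq. (S2). For the second, Vieta's formulas give $d_l^2=E_l^2-4Dq^2/\epsilon_l$, while eq. (S1) gives $E_l^2=p^2E_l/\epsilon_l+q^2E_l^2/\epsilon_l^2$. Since $E_l/\epsilon_l=a_l+2$ and $D/\epsilon_l=a_l+1$, these combine to

$$d_l^2=p^2(2+a_l)+q^2a_l^2 .$$

Substituting this in $|f_l|^2$ and using $b_1^2+b_2^2=p^2$, we find

$$\frac{|f_l|^2}{p^2}=p^2\cos^2\beta+2a_lb_1q\sin\beta\cos\beta+(2+a_l)\,b_2^2\sin^2\beta+a_l^2q^2\sin^2\beta,$$

which is eq. (4).

### Loop Product

Multiplying eq. (S2) around the loop gives the first formula in eq. (5). For the second, write $f_l=F+K/\epsilon_l+ihd_l$, with

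$$F=p^2\cos\beta-b_1q\sin\beta,\qquad K=Db_1q\sin\beta,\qquad h=b_2\sin\beta .$$

We have $\sum_l d_l=\sum_l d_l\epsilon_l=0$. The partial fraction expansion of $1/P$ gives $\sum_l d_l/\epsilon_l=-W/P(0)=W/(Dq^2)$. Therefore

$$\begin{aligned}
\operatorname{Im}(f_0f_1f_2)&=h\sum_ld_l\left(F+\frac K{\epsilon_j}\right)\left(F+\frac K{\epsilon_k}\right)+h^3W\\
&=hW\left(h^2-\frac{FK}{Dq^2}\right)\\
&=\frac{Wp^2\sin^2\beta}{q}\;b_2\,(q\sin\beta-b_1\cos\beta).
\end{aligned}$$

Multiplication by $Dq/(p^2W^2)$ completes eq. (5).

### The Two-Antenna Determinant

Write the matrix of system (15) as $1-L$, and let $R=[\xi,Y^\circ]+[X^\circ,\eta]$. By cyclicity of the trace, the bilinear form of $L$ on two pairs $(\xi,\eta)$ and $(\xi',\eta')$ is $\operatorname{tr}(RR'^\dagger)$. So $L$ is real symmetric, with quadratic form

$$2\sum_{j<k}\left|(\xi_j-\xi_k)Y_{jk}-(\eta_j-\eta_k)X_{jk}\right|^2. \tag{S3}$$

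Its entries are polynomials in the spectral projectors of $H$. Hence $\det(1-L)$ is real analytic wherever the spectrum is simple.

The traceless Hermitian matrices with simple spectrum form a connected set, since the ordered eigenvalues and the unitary group both range over connected sets. For an unstrained center, the fields with $p>0$ also form a connected set with simple spectrum. Both sets have full measure in their parameter spaces. It therefore suffices to find one such field, for an unstrained center, with $\det(1-L)\ne0$.

Let $\mathbf b\to0$ along a unit vector $\mathbf m\perp\mathbf n$. The vector $\mathbf m$ is an exact eigenvector, and the eigenbasis tends, up to phases, to $(\mathbf n,\mathbf m,\mathbf n\times\mathbf m)$. Denote the components of $\mathbf x$, $\mathbf y$ and $\mathbf z=\mathbf x\times\mathbf y$ in this basis by $x_l,y_l,z_l$. In the limit, $X_{jk}=-ix_l$ and $Y_{jk}=-iy_l$.

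Equation (S3) then gives $L=T^TT$ for a real $3\times6$ matrix $T$. The matrix $TT^T$ has diagonal entries $4(1-z_l^2)$ and off-diagonal entries $2z_lz_{l'}$. Thus

$$\det(1-L)=\det(1-TT^T)=9\left[1-4z_0^2(1-z_0^2)-4z_1^2z_2^2\right].$$

If $z_0^2=1$, this equals 9. Otherwise $z_1^2z_2^2$ varies as $\mathbf m$ rotates about $\mathbf n$, so some $\mathbf m$ gives a nonzero value. By continuity, the determinant is nonzero for small nonzero fields along that direction. This completes the proof of Theorem 3(b). ∎
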